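\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\HG}{{\widehat{G}}}
\newcommand{\HR}{{\widehat{R}}}
\newcommand{\ks}{\mathfrak{ks}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
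\newcommand{\be}{\mathbf{1}}
\newcommand{\AI}{A_\infty}
\newcommand{\WT}[1]{\widetilde{#1}}
\newcommand{\OL}[1]{\overline{#1}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Kodaira-Spencer isomorphisms for orbifold Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symplectic manifold with a finite abelian symmetry group, Cho and Lee constructed a Kodaira-Spencer ring homomorphism on quantum cohomology. They identified its target with an orbifold Jacobian algebra, assuming that a certain Floer complex is a Koszul matrix factorization. At an isolated critical point, we show that this assumption holds if and only if Floer cohomology is nonzero and generated by the deformation classes. We prove that the Kodaira-Spencer map is then the projection onto a direct factor of quantum cohomology. In particular it is an isomorphism for Calabi-Yau and for aspherical manifolds. We also give versions for non-isolated critical points and for nonabelian groups. Finally, on a blow-up of the four-torus we find a Lagrangian torus which split-generates all embedded Lagrangians, but whose Kodaira-Spencer map is not injective.
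\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected symplectic manifold with an action of a finite abelian group $G$. Let $\OL{L}$ be a possibly immersed Lagrangian in $[M/G]$ which lifts to $M$. A family $b=\sum_{i=1}^n x_iX_i$ of weak bounding cochains on $\OL L$ has a potential $W(x)$, which is invariant under the character group $\HG$. Closed string mirror symmetry predicts that, when the lifts of $\OL L$ generate the Fukaya category, $QH^*(M)$ is isomorphic to the orbifold Jacobian algebra $\Jac(W,\HG)$.

Cho and Lee \cite{CL} constructed a candidate for this isomorphism, extending the toric construction of Fukaya-Oh-Ohta-Ono \cite{FOOO}. They formed an $\AI$-algebra $\CB$ from the family $b$ and defined a ring homomorphism
\[
\ks:QH^*(M)\to H^*\big((\CB\rtimes\HG)^{\HG}\big).
\]
Their main theorem identifies the target with $\Jac(W,\HG)$ under the following assumption.
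\begin{itemize}
\item[(K)] The Floer complex of $(\OL L,b(x))$ and $(\OL L,b(y))$ is homotopy equivalent to the Koszul matrix factorization of $W(y)-W(x)$ for the diagonal.
\end{itemize}
They expected (K) to hold in general, and checked it for monotone tori and for the Seidel Lagrangian. They proved that $\ks$ is an isomorphism for the two-torus, by an explicit computation. This leaves two questions: when does (K) hold, and when is $\ks$ an isomorphism?

Let us recall what is known. Lee \cite{Le1} identified $H^*(\CB\rtimes\HG)$ before taking invariants, still assuming (K). The orbifold map has been shown to be bijective by computation for further quotients of elliptic curves \cite{Le2}, and so has its analogue for abelian covers of the pair of pants \cite{HJL}. Without a group, the map is an isomorphism for toric manifolds \cite{FOOO} and orbifold spheres \cite{ACHL}. The closest general result is due to Smith \cite{Sm3}, building on \cite{Sm1,Sm2}: for a \emph{monotone torus}, the Jacobian ring at the isolated critical points is a direct factor of quantum cohomology. It follows the automatic generation principle of Ganatra \cite{Ga} and Sanda \cite{Sa}, by which a homologically smooth subcategory of the Fukaya category determines such a factor. The Floer theory needed for this principle has now been constructed for all closed symplectic manifolds by Abouzaid-Fukaya-Oh-Ohta-Ono \cite{AFOOO}.

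In this paper we address both questions, with no condition on monotonicity or on the topology of $\OL L$. We write $HF$ for the Floer cohomology algebra of $\OL L$ at $b=0$.

\begin{theorem}[Theorem \ref{thm:iso-kernel}]\label{intro:1}
Suppose that the origin is the only critical point of $W$. The following are equivalent.
\begin{enumerate}
\item Assumption {\rm (K)} holds.
\item $HF$ is nonzero and is generated as an algebra by $X_1,\dots,X_n$.
\item The unit induces an isomorphism $\Jac(W)\to H^*(\CB)$.
\end{enumerate}
\end{theorem}

Condition (2) follows from \cite[Assumption 4.4]{CL}, the hypothesis of the non-equivariant theorem of Cho and Lee. So their equivariant theorem needs no additional assumption. By (3), condition (2) cannot be weakened if the untwisted sector is to be the Jacobian ring. Theorem \ref{thm:kernel} gives a criterion for (K) with an arbitrary critical locus, and it implies (K) for every weakly unobstructed torus.

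Our main result determines the image and the kernel of $\ks$.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:2}
Suppose that the origin is an isolated critical point of $W$, and that $HF$ is nonzero and generated by $X_1,\dots,X_n$. Then there is an idempotent $e\neq0$ of $QH^*(M)$ such that $\ks$ vanishes on $(1-e)QH^*(M)$ and restricts to a ring isomorphism
\[
\ks:\ e\,QH^*(M)\xrightarrow{\ \cong\ }\Jac(W,\HG).
\]
If $c_1(M)\le0$ on all $J$-holomorphic spheres for some compatible $J$, then $e=1$.
\end{theorem}

For example, $\ks$ is an isomorphism for every abelian cover of $\PP^1_{a,b,c}$ of positive genus (Corollary \ref{cor:curves}). The statement about the kernel extends to arbitrary finite groups, and to Lagrangians which do not lift (Theorem \ref{thm:nonab}).

At a non-isolated critical point the automatic generation principle does not apply. We show that $\ks$ still reaches every class coming from local cohomology at that point.

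\begin{theorem}[Theorem \ref{thm:general}]\label{intro:3}
Suppose that the origin is a critical point of $W$ and that the $2^n$ ordered products of distinct $X_i$ form a basis of $HF$. Complete the target of $\ks$ at the origin.
\begin{enumerate}
\item The image of $\ks$ contains the image of local cohomology at the origin. In particular it contains the $\chi$-sector whenever $W|_{\mathrm{Fix}(\chi)}$ has an isolated critical point there.
\item $\ks$ is surjective if and only if the critical point is isolated.
\item If $\ks$ is injective, then it is an isomorphism.
\end{enumerate}
\end{theorem}

One might hope that $e=1$ whenever the lifts of $\OL L$ generate. For the Fukaya category of embedded Lagrangians this is false.

\begin{theorem}[Theorem \ref{thm:blowup}]\label{intro:4}
There is a K\"ahler blow-up $M$ of a four-torus, and a Lagrangian torus in $M$ with a nondegenerate critical point, with the following property. The torus split-generates every weakly unobstructed embedded Lagrangian, but $\dim QH^*(M)=17$ and $\dim\Jac(W)=1$.
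\end{theorem}

We do not know whether this torus also generates all immersed Lagrangians.

Let us explain the proofs. The unit of $\CB$ extends to a morphism from the Koszul matrix factorization to the Floer complex. We compute this morphism at critical points, and Theorem \ref{intro:1} follows. Next we show that insertion of $b$ computes Hochschild cohomology with coefficients in \emph{any} bimodule. Applied to truncations of the bar resolution, this shows that classes coming from local cohomology factor through perfect bimodules. By the Cardy relation, such classes come from quantum cohomology. For Theorem \ref{intro:4}, we move an arbitrary Lagrangian into a ruled surface of very large area and use a quantum relation there.

Section \ref{sec:prelim} fixes the setting and states the results which we quote. Section \ref{sec:kernel} studies (K), and Section \ref{sec:hh} contains the Hochschild theory. Both are purely algebraic. We apply them to the Kodaira-Spencer map in Section \ref{sec:ks}, and treat the blow-up in Section \ref{sec:blowup}.

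\begin{notation}
$\Lambda$ is the Novikov field over $\C$, with parameter $T$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. We write $R$ for the Tate algebra in $x=(x_1,\dots,x_n)$ and $R^e$ for the Tate algebra in $(x,y)$. Maximal ideals of $R$ correspond to points $p\in\Lambda_0^n$. We put $\HR=\Lambda[[x]]$, with maximal ideal $\fm$. Complexes are $\Z/2$-graded, and $\pm$ denotes a sign depending only on degrees and on $\dim M$.
\end{notation}

\section{Preliminaries on MC formalism and closed-open maps}\label{sec:prelim}
\subsection{Equivariant Maurer-Cartan setup}
We work in the setting of \cite[Sections 6 and 8]{CL}. Lagrangians are closed, oriented and spin. Let $L$ be a lift of $\OL L$, whose translates $gL$ are mutually transverse. They are the objects of a strictly unital $\AI$-category $\CC$. We use the canonical model, so that morphism spaces are finite dimensional. As in \cite{CL}, the Floer data are taken so that $G$ acts strictly on $\CC$. Put
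\[
\WT V=\bigoplus_{g,g'\in G}CF(gL,g'L),\qquad V=\WT V^G .
\]
These are $\AI$-algebras $\WT\CA\supset\CA$ with a common unit $\be$, and $\CA$ is the Fukaya algebra of $\OL L$. We have $m_2(\be,v)=(-1)^{|v|}m_2(v,\be)=v$, and the product on cohomology is $v\cdot w=(-1)^{|v|}m_2(v,w)$.

Give $CF(gL,g'L)$ the degree $g^{-1}g'\in G$, and let $\chi\in\HG$ act in degree $h$ by $\chi(h)^{-1}$. Let $X_1,\dots,X_n\in V$ be odd elements of degrees $g_1,\dots,g_n$, and put $\chi\cdot x_i=\chi(g_i)x_i$. Then $b=b(x)=\sum x_iX_i$ is $\HG$-invariant. We assume the weak Maurer-Cartan equation
\begin{equation}\label{eq:mc}
\sum_{k\geq0}m_k(b,\dots,b)=W(x)\,\be .
\end{equation}
We write $m_k^{b_0,\dots,b_k}$ for the operation with any number of copies of $b_j$ inserted after the $j$-th input, and $m_k^b$ if all $b_j$ equal $b$. These operations are required to converge in the Tate algebras. This is automatic if the $X_i$ have positive valuation.

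The algebras of Cho and Lee are
\[
\CB=(V\otimes R,\{m_k^b\}),\qquad \CB\rtimes\HG=(\WT V\otimes R,\{m_k^b\}).
\]
The $\chi$-eigenspace of $G$ in $\CB\rtimes\HG$ is called the $\chi$-sector. As a complex it is $(V\otimes R,\,m_1^{b(\chi^{-1}x),b(x)})$; see \cite[Section 6]{CL}.

If $W(p)=W(q)$, let $HF_{p,q}$ be the cohomology of $(V,m_1^{b(p),b(q)})$. Thus $HF=HF_{0,0}$. Differentiating \eqref{eq:mc} gives
\begin{equation}\label{eq:dW}
m_1^b(X_i)=\partial_iW\cdot\be .
\end{equation}
So at a critical point $p$ the $X_i$ define classes in $HF_{p,p}$. For $I=\{i_1<\dots<i_k\}$ let $X_I=X_{i_1}\cdots X_{i_k}$, with $X_\emptyset=\be$.

\begin{definition}
A critical point $p$ is of \emph{Clifford type} if the $2^n$ classes $X_I$ form a basis of $HF_{p,p}$.
\end{definition}

The quadratic part of \eqref{eq:mc} at $p$ says that the square of any linear combination of the $X_i$ is a scalar. So in this case $HF_{p,p}$ is the Clifford algebra of a possibly degenerate quadratic form.

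\subsection{The two kernels}
Let $\nabla_iW\in R^e$ be the difference quotients of $W$. They satisfy $\sum(y_i-x_i)\nabla_iW=W(y)-W(x)$ and $\nabla_iW(x,x)=\partial_iW$. With anticommuting variables $\theta_1,\dots,\theta_n$, we have two matrix factorizations of $W(y)-W(x)$:
\[
\Delta_W=\Big(R^e[\theta],\ \sum_i(y_i-x_i)\theta_i+\nabla_iW\,\partial_{\theta_i}\Big),\qquad
\Delta_{Fl}=\big(V\otimes R^e,\ m_1^{b(x),b(y)}\big).
\]
Assumption (K) says that they are homotopy equivalent. This is \cite[Assumption 5.1]{CL}, in the form of Remark 5.2 there.

\begin{theorem}[{\cite[Theorem 7.1]{CL}}]\label{thm:CL}
If the origin is the only critical point of $W$ and {\rm(K)} holds, then $H^*((\CB\rtimes\HG)^\HG)$ is isomorphic as an algebra to the orbifold Jacobian algebra
\[
\Jac(W,\HG)=\Big(\bigoplus_{\chi\in\HG}\Jac(W|_{\mathrm{Fix}(\chi)})\,\xi_\chi\Big)^{\HG}
\]
with the product of Shklyarov \cite{Sh2}.
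\end{theorem}

When the origin is a critical point, we use the completed algebra
\[
\CJ=H^*\big(\WT V[[x]],m_1^b\big)^{\HG}.
\]
The critical point is isolated if $\HR/(\partial_1W,\dots,\partial_nW)$ is finite dimensional. In that case it becomes the only critical point after we multiply the $X_i$ by a large power of $T$, and we always do so. By \eqref{eq:dW}, the $R$-module $H^*(\CB\rtimes\HG)$ is then supported at the origin. Hence completion does not change it, and $\CJ=H^*((\CB\rtimes\HG)^\HG)$.

\subsection{Closed-open maps and the Cardy relation}
Hochschild cochains are normalized and form a direct product over all lengths. Hochschild chains have finite length. We write $\langle\ ,\ \rangle_{\rm Muk}$ for the Mukai pairing on Hochschild homology \cite{Sh1}; its $\AI$ formula is \cite[Proposition 5.22]{She}. The next theorem is the geometric input of this paper. See \cite[Sections 2 and 4]{Sa} for this formulation.

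\begin{theorem}[\cite{AFOOO}]\label{thm:AFOOO}
Let $\CC$ be the Fukaya category of finitely many mutually transverse, possibly immersed Lagrangians in $M$, with weak bounding cochains of the same potential value. The cyclic structure of $\CC$ gives a trace $\tau:HH_*(\CC)\to\Lambda$, and $\varphi\mapsto\tau(\varphi\cap\,\cdot\,)$ is an isomorphism $HH^*(\CC)\to HH_*(\CC)^\vee$. There are a unital ring homomorphism $\fq:QH^*(M)\to HH^*(\CC)$ and a linear map $\fp:HH_*(\CC)\to QH^*(M)$ such that
\begin{align}
\langle\alpha,\fp(c)\rangle_M&=\pm\,\tau(\fq(\alpha)\cap c),\label{eq:dual}\\
\langle\fp(c),\fp(u)\rangle_M&=\pm\,\langle c,u\rangle_{\rm Muk},\label{eq:cardy}
\end{align}
where $\langle\ ,\ \rangle_M$ is the Poincar\'e pairing.
\end{theorem}

We need no equivariance of $\fp$ or $\fq$. Define $\CZ:HH_*(\CC)\to HH^*(\CC)$ by
\[
\tau(\CZ(u)\cap c)=\langle c,u\rangle_{\rm Muk}.
\]
Then \eqref{eq:dual} and \eqref{eq:cardy} give
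\begin{equation}\label{eq:qp}
\fq\circ\fp=\pm\CZ .
\end{equation}
The Kodaira-Spencer map of \cite[Section 8]{CL} counts discs with an interior input $\alpha$, any number of boundary inputs $b$, and one output. In other words,
\begin{equation}\label{eq:ks}
\ks(\alpha)=\sum_{k\ge0}\fq(\alpha)_k(b,\dots,b)\in\CJ .
\end{equation}

\section{Floer kernel and Koszul matrix factorization}\label{sec:kernel}
\subsection{A canonical morphism}
We begin with a standard lemma; compare \cite[Lemma 4.2]{Dy}.

\begin{lemma}\label{lem:ev}
Let $u_1,\dots,u_n$ be a regular sequence in a ring $S$, and let $K=(S[\theta],\sum u_i\theta_i+w_i\partial_{\theta_i})$. Let $E$ be a free matrix factorization of $\sum u_iw_i$. Then
\[
\mathrm{ev}:\Hom_S(K,E)\to E/(u)E,\qquad\psi\mapsto\psi(1)
\]
is a surjective chain map with acyclic kernel.
\end{lemma}
\begin{proof}
It is surjective, and it is a chain map because $d_K(1)=\sum u_i\theta_i$. Grade $\Hom_S(K,E)$ by the exterior degree of the argument. The only part of the differential which lowers this degree is precomposition with $\sum u_i\theta_i$. This part is exact on $\ker(\mathrm{ev})$, since $u$ is regular. So the lowest term of a cycle in $\ker(\mathrm{ev})$ can be removed by subtracting a boundary. After at most $n+1$ steps nothing is left.
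\end{proof}

Apply the lemma with $S=R^e$ and $u=y-x$, to the cycle $\be\in\CB$. We obtain a closed even morphism
\[
\phi:\Delta_W\to\Delta_{Fl},\qquad\phi(1)\equiv\be\mod(y-x),
\]
which is unique up to homotopy. If $p$ is critical, the fibre of $\Delta_W$ at $(p,p)$ has zero differential. So $\phi$ induces a map $\bar\phi_p:\Lambda[\theta]\to HF_{p,p}$.

\begin{prop}\label{prop:fibre}
Let $p$ be a critical point.
\begin{enumerate}
\item $\bar\phi_p$ sends a basis of $\Lambda[\theta]$ to the family $\{X_I\}$. Its image is the subalgebra generated by the $X_i$.
\item If {\rm (K)} holds, then $\bar\phi_p$ is bijective.
\end{enumerate}
\end{prop}
\begin{proof}
Restrict to $x=p$, and denote the result by $\phi:K\to E$. Put $u_i=y_i-p_i$ and $w_i=\nabla_iW(p,y)$. By Lemma \ref{lem:ev}, a closed morphism $K\to E$ is determined up to homotopy by the class of its evaluation in $HF_{p,p}$.

Since $p$ is critical, we can write $w_i=\sum_jw_{ij}u_j$. The operator
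\[
c_i=\theta_i-\sum_jw_{ij}\partial_{\theta_j}
\]
on $K$ is closed, because $[d_K,c_i]=w_i-\sum_j w_{ij}u_j=0$. On the other side, an $m_1^{b(p)}$-cycle $a\in V$ gives an endomorphism $\ell_a=m_2^{b(p),b(p),b(y)}(a,\cdot)$ of $E$. It is closed by the $\AI$-relations; it is the first term of the mirror functor of \cite{CHL}. By unitality,
\begin{equation}\label{eq:evl}
\mathrm{ev}(\ell_a\phi)=(-1)^{|a|}a .
\end{equation}

Write $\phi(1)=\be+\sum u_iv_i$. As $d_E\be=\sum u_iX_i$, the identity $\phi\, d_K(1)=d_E\,\phi(1)$ reads
\[
\sum u_i\,\phi(\theta_i)=\sum u_i(X_i+d_Ev_i).
\]
Comparing linear terms at $y=p$ gives $\bar\phi_p(\theta_i)=X_i$. Thus $\phi c_i$ and $-\ell_{X_i}\phi$ have cohomologous evaluations, and they are homotopic. On the fibre at $y=p$ this says
\[
\bar\phi_p(c_i\eta)=X_i\cdot\bar\phi_p(\eta)\qquad\text{for all }\eta\in\Lambda[\theta].
\]
The elements $c_{i_1}\cdots c_{i_k}(1)$ with $i_1<\dots<i_k$ equal $\theta_{i_1}\cdots\theta_{i_k}$ up to terms of lower degree. So they form a basis, and they are sent to the $X_I$. The image contains $\be$ and is stable under left multiplication by each $X_i$. This proves (1).

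For (2), assumption (K) gives a homotopy equivalence $\psi:K\to E$. Put $a=\mathrm{ev}(\psi)$. By \eqref{eq:evl}, $\psi$ is homotopic to $\pm\ell_a\phi$. Hence $\bar\phi_p$ is injective. Since $\psi$ also shows that $\dim HF_{p,p}=2^n$, it is bijective.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $C$ be a free matrix factorization of finite rank of an element $f$ of a noetherian $\Lambda$-algebra. If the fibre of $C$ is acyclic at every maximal ideal containing $f$, then $C$ is contractible.
\end{lemma}
\begin{proof}
It suffices to show that the class of $\mathrm{id}_C$ vanishes after localizing at each maximal ideal. If $f$ is invertible there, $d/2f$ is a contraction. Otherwise lift a contraction of the fibre to an odd map $h$. Then $[d,h]$ is exact, and it is invertible by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{thm:kernel}
The following are equivalent.
\begin{enumerate}
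\item Assumption {\rm(K)} holds.
\item Every critical point is of Clifford type, and $HF_{p,q}=0$ for all critical points $p\ne q$ with $W(p)=W(q)$.
\item $\phi$ is a homotopy equivalence.
\end{enumerate}
Moreover, if the origin is of Clifford type, then $\phi$ is a homotopy equivalence over $\Lambda[[x,y]]$.
\end{theorem}
\begin{proof}
The fibre of $\Delta_W$ at $(p,q)$ is acyclic for $p\neq q$, because $[d,\partial_{\theta_i}]=y_i-x_i$. Together with Proposition \ref{prop:fibre}, this shows that (1) implies (2).

On any matrix factorization of $W(y)-W(x)$, the functions $\partial_iW(x)$ and $\partial_iW(y)$ are null-homotopic, as one sees by differentiating $d^2$. So its fibre at $(p,q)$ is acyclic unless $p$ and $q$ are both critical. Under (2), Proposition \ref{prop:fibre} shows that $\phi$ is a quasi-isomorphism on the remaining fibres as well. Lemma \ref{lem:contract}, applied to the cone of $\phi$, gives (3). Clearly (3) implies (1). Over $\Lambda[[x,y]]$ only the fibre at the origin has to be checked.
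\end{proof}

\subsection{Isolated critical points}
At an isolated critical point, linear independence of the $X_I$ follows from generation.

\begin{theorem}\label{thm:iso-kernel}
Suppose that the origin is the only critical point of $W$. Each of the following is equivalent to the origin being of Clifford type.
\begin{enumerate}
\item Assumption {\rm (K)} holds.
\item $HF$ is nonzero and is generated as an algebra by $X_1,\dots,X_n$.
\item The map $\Jac(W)\to H^*(\CB)$, $f\mapsto f\be$, is an isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) this is Theorem \ref{thm:kernel}. The restriction of $\phi$ to $y=x$ is a chain map
\[
\phi_\Delta:\Big(R[\theta],\sum\partial_iW\,\partial_{\theta_i}\Big)\to\CB,\qquad 1\mapsto\be .
\]
The $\partial_iW$ form a regular sequence, so the source has cohomology $\Jac(W)\cdot1$. Thus (3) says that $\phi_\Delta$ is a quasi-isomorphism. If the origin is of Clifford type, then (2) is clear and (3) follows from Theorem \ref{thm:kernel}.

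Assume (3). The cone of $\phi_\Delta$ is an acyclic periodic complex of free modules. Its modules of cycles are syzygies of arbitrarily high order. They are projective, as $R$ has finite global dimension. So the cone is contractible, and $\bar\phi_0$ is bijective.

Assume (2). Then $\bar\phi_0$ is surjective by Proposition \ref{prop:fibre}. Over the local ring $\HR$, write $(V[[x]],m_1^b)$ as the direct sum of a contractible complex and a free complex $Q$ whose differential vanishes modulo $\fm$. Let $\psi:\HR[\theta]\to Q$ be the chain map induced by $\phi_\Delta$. Its reduction modulo $\fm$ is $\bar\phi_0$, so $\psi$ is a split surjection of modules. Hence any $s_0\in\ker\bar\phi_0$ lifts to some $s\in\ker\psi$. Applying the differential gives
\[
\sum_i\partial_iW\cdot\psi(\partial_{\theta_i}s)=0 .
\]
All relations among the members of a regular sequence in $\fm$ have coefficients in $\fm$. Since $Q$ is free, we get $\bar\phi_0(\partial_{\theta_i}s_0)=0$. So $\ker\bar\phi_0$ is stable under every $\partial_{\theta_i}$. If it were nonzero, it would therefore contain $1$. But $\bar\phi_0(1)=\be\neq0$. Hence $\bar\phi_0$ is bijective.
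\end{proof}

\begin{remark}\label{rem:as1}
Assumption 4.4 of \cite{CL} asks that the iterated $m_2^b$-products of the $X_i$ span $V\otimes R$. At a critical point these products are closed, by \eqref{eq:dW}. So the differential vanishes there, and condition (2) holds.
\end{remark}

\subsection{Weakly unobstructed tori satisfy (K)}
\begin{corollary}\label{cor:torus}
Let $G$ be trivial and let $L$ be an embedded torus. Let $X_1,\dots,X_n$ be a basis of $H^1(L;\Z)$ multiplied by $T^\delta$, for any $\delta>0$. If \eqref{eq:mc} holds, then so does {\rm(K)}.
\end{corollary}
\begin{proof}
We check condition (2) of Theorem \ref{thm:kernel}. Every deformed product $m_2^{b(p),b(p'),b(p'')}$ on $H^*(L;\Lambda_0)$ reduces modulo $\Lambda_+$ to the cup product, up to sign. So the iterated products of the $X_i$ form a basis of $V$. At a critical point $p$ they are closed. Hence $m_1^{b(p)}=0$ and $p$ is of Clifford type.

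For $q\neq p$, a telescoping sum now gives
\[
m_1^{b(p),b(q)}(v)=m_1^{b(p),b(q)}(v)-m_1^{b(p)}(v)=m_2^{b(p),b(p),b(q)}\big(v,\,b(q)-b(p)\big).
\]
After division by a power of $T$, this operator reduces modulo $\Lambda_+$ to cup product with a nonzero class of degree one. So its rank is at least $2^{n-1}$, and $HF_{p,q}=0$ if $W(p)=W(q)$.
\end{proof}

\section{Hochschild cohomology and classes supported at the origin}\label{sec:hh}
In this section the origin is a critical point of Clifford type. We drop the scalar curvature $m_0=W(0)\be$. Bimodules and their morphisms are strictly unital.

\subsection{Hochschild cohomology from MC theory}
For an $\CA$-bimodule $N$, let $N[[x]]$ carry the differential obtained by inserting $b$ on both sides in all possible ways. Define
\[
P:CC^*(\CA,N)\to N[[x]],\qquad P(c)=\sum_{k\geq0}c_k(b,\dots,b).
\]
This is a chain map. Indeed, by \eqref{eq:mc} the terms of the Hochschild differential with an operation inside $c$ add up to insertions of $\be$, and these vanish. The map $P$ is natural for bimodule morphisms, which act on $N[[x]]$ by insertion of $b$. If $N$ is an $\AI$-algebra containing $\CA$, then $P$ carries the cup product to the product defined by $m_2^b$.

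Smith \cite{Sm1} proved the next statement for $N=\CA$, when $\CA$ is a superfiltered deformation of an exterior algebra. We use a similar spectral sequence comparison.

\begin{prop}\label{prop:P}
The map $P$ is a quasi-isomorphism for every $\CA$-bimodule $N$.
\end{prop}
\begin{proof}
Filter the source by length and the target by order in $x$. Both filtrations are complete and exhaustive, and $P$ respects them. By the Eilenberg-Moore comparison theorem \cite[Theorem 5.5.11]{We}, it suffices to show that $P$ is a quasi-isomorphism on the first pages.

Write $C$ for the Clifford algebra $HF$, and $U\subset C$ for the span of the $X_i$. The first page of the source is obtained by applying $\Hom_{C^e}(\,\cdot\,,H^*N)$ to the normalized bar resolution $C\otimes(C/\Lambda\be)^{\otimes k}\otimes C$ of $C$. Let $\Gamma^k\subset U^{\otimes k}$ be the span of the tensors $u^{\otimes k}$. Since $u^2$ is a scalar, the inner terms of the bar differential vanish on $u^{\otimes k}$. So the bimodules $C\otimes\Gamma^k\otimes C$ form a subcomplex.

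Filter this subcomplex by the total number of letters from $U$. The associated graded complex is the Koszul bimodule resolution of the exterior algebra of $U$. So the subcomplex is also a free resolution of $C$, and its inclusion is a homotopy equivalence.

Finally, $\Hom(\Gamma^k,H^*N)$ is the space of homogeneous polynomials of degree $k$ on $U$ with values in $H^*N$. Restriction of cochains to $\Gamma^k$ is exactly the map induced by $P$ on the first pages.
\end{proof}

Now let $N$ be a $\CC$-bimodule. Its total space $N_{\rm tot}=\bigoplus_{g,g'}N(gL,g'L)$ is an $\CA$-bimodule with a $G$-grading, hence with a $\HG$-action. For each $g$, projection identifies the degree $h$ part $V_h$ of $V$ with $CF(gL,ghL)$. A $\HG$-invariant cochain on $V_{h_1}\otimes\dots\otimes V_{h_k}$ takes values in $\bigoplus_gN(gL,gh_1\cdots h_kL)$. Its $g$-th component is thus a multilinear map on composable morphisms starting at $gL$. So restriction is an isomorphism of complexes
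\[
CC^*(\CC,N)\cong CC^*(\CA,N_{\rm tot})^{\HG}.
\]
Taking invariants is exact, and we obtain natural isomorphisms
\begin{equation}\label{eq:PN}
P:HH^*(\CC,N)\xrightarrow{\ \cong\ }H^*\big(N_{\rm tot}[[x]]\big)^{\HG}.
\end{equation}
For the diagonal bimodule this is an algebra isomorphism $P:HH^*(\CC)\to\CJ$. By \eqref{eq:ks} we have $\ks=P\circ\fq$.

\subsection{Local cohomology and perfect bimodules}
For $s\ge1$ put $z_i=x_i^{s|G|}$. These functions are $\HG$-invariant. Let $K_s=\bigotimes_i(\HR\xrightarrow{z_i}\HR)$ be their Koszul complex in degrees $0,\dots,n$, with its projection $K_s\to\HR$ to degree $0$. Tensoring with the direct limit of the $K_s$ computes local cohomology at $\fm$. So the image of local cohomology in $\CJ$ is
\[
\CJ_c=\bigcup_s\im\Big(H^*\big(K_s\otimes_{\HR}\WT V[[x]]\big)^{\HG}\to\CJ\Big).
\]
A complex whose cohomology has finite length is quasi-isomorphic to its local cohomology. So $\CJ_c$ contains the invariant classes of every sector whose cohomology has finite length. By \eqref{eq:dW}, $\CJ_c=\CJ$ if the critical point is isolated.

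We regard a Hochschild class as an endomorphism of the diagonal in the derived category of bimodules.

\begin{prop}\label{prop:perfect}
If $P(\varphi)\in\CJ_c$, then $\varphi$ factors through a perfect bimodule.
\end{prop}
\begin{proof}
For a $\CC$-bimodule $N$ put $F_s(N)=H^*(K_s\otimes_\HR N_{\rm tot}[[x]])^\HG$. By \eqref{eq:PN} there is a natural map $F_s(N)\to HH^*(\CC,N)$. By assumption $\varphi$ comes from $F_s(\CC)$ for some $s$.

The sequence $z$ is regular on $N_{\rm tot}[[x]]$. So, up to a shift by $n$,
\[
F_s(N)\cong H^*\big(N_{\rm tot}\otimes\HR/(z)\big)^{\HG}.
\]
The ring $\HR/(z)$ is finite dimensional. Hence $F_s$ commutes with increasing unions. It also inverts quasi-isomorphisms, by the finite $\fm$-adic filtration.

The bar resolution of the diagonal is the union of its sub-bimodules $N_j$ of length at most $j$. Each $N_j$ is perfect, because $\CC$ has finitely many objects and finite dimensional morphism spaces. We have $F_s(\CC)=\varinjlim F_s(N_j)$. So $\varphi$ lies in the image of $HH^*(\CC,N_j)\to HH^*(\CC)$ for some $j$, which is the claim.
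\end{proof}

\subsection{Perfect bimodules and the Mukai pairing}
The following lemma holds for any category as in Theorem \ref{thm:AFOOO}. Its proof adapts the argument by which Shklyarov \cite{Sh1} shows that the Mukai pairing of a smooth proper algebra is nondegenerate. For symmetric algebras the image of $\CZ$ is the classical Higman ideal; see \cite{TH} for a recent study of the map $\CZ$ for dg categories.

\begin{lemma}\label{lem:higman}
The image of $\CZ$ is an ideal of $HH^*(\CC)$. It contains every class which factors through a perfect bimodule.
\end{lemma}
\begin{proof}
Replace $\CC$ by a Morita equivalent dg algebra $D$ with finite dimensional cohomology, and take all modules cofibrant. Identify $HH_*(D)$ with $HH_*(\per D)$ and with $HH_*(\per D^{op})$. By definition, the Mukai pairing is induced by the K\"unneth map and the functor
\[
\otimes_D:\per D\otimes\per D^{op}\to\per\Lambda .
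\]
Let $\CE$ be the dg category of bimodules which are perfect on each side. It contains a resolution $\Delta$ of the diagonal. It also contains all perfect bimodules, since $H^*D$ is finite dimensional. Tensor product over $D$ defines functors
\[
\per D\otimes\CE\to\per D,\qquad \CE\otimes\per D^{op}\to\per D^{op}.
\]
Write $\diamond$ for the induced products on Hochschild homology. By associativity of the tensor product and of the K\"unneth map,
\begin{equation}\label{eq:assoc}
\langle c\diamond\xi,u\rangle_{\rm Muk}=\langle c,\xi\diamond u\rangle_{\rm Muk},\qquad
c\diamond(u\boxtimes v)=\langle c,u\rangle_{\rm Muk}\,v .
\end{equation}
Here $u\boxtimes v\in HH_*(\CE)$ is induced by $\otimes_\Lambda:\per D^{op}\otimes\per D\to\CE$.

A closed endomorphism $\varphi$ of $\Delta$ is a Hochschild cycle of $\CE$ of length zero. Denote its class by $[\varphi]$. The shuffle product with such a cycle applies the functor $\otimes_D\Delta$ to a Hochschild chain and composes the distinguished entry with $\varphi$. This is the action of $\varphi$ on the coefficient bimodule, so
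\begin{equation}\label{eq:cap}
c\diamond[\varphi]=\pm\,\varphi\cap c .
\end{equation}
It follows that
\[
\tau\big((\CZ(u)\cup\varphi)\cap c\big)=\langle\varphi\cap c,u\rangle_{\rm Muk}=\pm\langle c,[\varphi]\diamond u\rangle_{\rm Muk}.
\]
Thus $\CZ(u)\cup\varphi=\pm\CZ([\varphi]\diamond u)$, and the image is an ideal.

Now let $\varphi=gf$, with $f:\Delta\to N$, $g:N\to\Delta$ and $N$ perfect. Then $[\varphi]=\pm[fg]$ in $HH_*(\CE)$, and $[fg]$ comes from the Hochschild homology of perfect bimodules. By Morita invariance and the K\"unneth theorem, $[\varphi]=\sum_ju_j\boxtimes v_j$ for finitely many $u_j,v_j$. Equations \eqref{eq:assoc} and \eqref{eq:cap} give
\[
\tau(\varphi\cap c)=\pm\sum_j\langle c,u_j\rangle_{\rm Muk}\,\tau(v_j).
\]
Hence $\varphi=\pm\CZ\big(\sum_j\tau(v_j)u_j\big)$.
\end{proof}

\section{Image and kernel of the Kodaira-Spencer map}\label{sec:ks}
We first record a splitting argument, which is found in \cite{Ga,Sa} for smooth categories.

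\begin{lemma}\label{lem:split}
We have $\im\fp=(\ker\fq)^\perp$. If $\CZ$ is surjective, then so is $\fq$, and there is an idempotent $e$ with $\im\fp=e\,QH^*(M)$ and $\ker\fq=(1-e)QH^*(M)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:dual}. As $QH^*(M)$ is a Frobenius algebra, $\im\fp$ and $\ker\fq$ are therefore graded ideals of complementary dimensions. If $\fq\circ\fp=\pm\CZ$ is surjective, then they span $QH^*(M)$, so their sum is direct. Let $e$ be the component of $1$ in $\im\fp$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that the origin is an isolated critical point of $W$, and that $HF$ is nonzero and generated by $X_1,\dots,X_n$. Then $\CJ\cong\Jac(W,\HG)$, and $\ks$ is surjective with kernel $(1-e)QH^*(M)$ for an idempotent $e\ne0$. If $c_1(M)\le0$ on all $J$-holomorphic spheres for some compatible $J$, then $\ks$ is an isomorphism.
\end{theorem}

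\begin{theorem}\label{thm:general}
Suppose that the origin is a critical point of Clifford type, and consider $\ks:QH^*(M)\to\CJ$.
\begin{enumerate}
\item The image of $\ks$ contains $\CJ_c$. It contains the $\chi$-sector of $\CJ$ if the origin is an isolated critical point of $W|_{\mathrm{Fix}(\chi)}$.
\item $\ks$ is surjective if and only if the origin is an isolated critical point of $W$.
\item If $\ks$ is injective, then it is an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:general}}
Proposition \ref{prop:perfect}, Lemma \ref{lem:higman} and \eqref{eq:qp} give
\begin{equation}\label{eq:contain}
\CJ_c\subset P(\im\CZ)=\ks(\im\fp).
\end{equation}
By Theorem \ref{thm:kernel}, the completed $\chi$-sector is homotopy equivalent to the restriction of $\Delta_W$ to $(\chi^{-1}x,x)$. On this complex
\[
[d,\partial_{\theta_i}]=x_i-\chi^{-1}\cdot x_i,\qquad [d,\theta_i]=\nabla_iW(\chi^{-1}x,x).
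\]
The first functions cut out $\mathrm{Fix}(\chi)$, and the second restrict to $\partial_iW$ there. So the cohomology is a finitely generated module over the local Jacobian ring of $W|_{\mathrm{Fix}(\chi)}$. If this ring is finite dimensional, the sector lies in $\CJ_c$. This proves (1).

If the critical point is isolated, then $\CJ_c=\CJ$ and $\ks$ is surjective. Conversely, if $\ks$ is surjective, then $\CJ$ is finite dimensional. For each $i$, the classes $x_i^{s|G|}\be$ with $s\geq1$ are then linearly dependent. A nonzero polynomial in $x_i$ is a power of $x_i$ times a unit of $\HR$. So some $x_i^k\be$ is exact in $V[[x]]$. Since $\phi_\Delta$ is a homotopy equivalence over $\HR$ sending $1$ to $\be$, the power $x_i^k$ lies in the Jacobian ideal. This proves (2).

If $\ks$ is injective, then $\fp$ is surjective by Lemma \ref{lem:split}. So the ideal $\im\CZ$ contains $\fq(1)=1$. Hence $\CZ$ is surjective, and so is $\ks$. This proves (3). \qed

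\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:iso-kernel}, the origin is of Clifford type and (K) holds. So $\CJ\cong\Jac(W,\HG)$ by Theorem \ref{thm:CL}. Since $\CJ_c=\CJ$, the map $\CZ$ is surjective by \eqref{eq:contain}. Lemma \ref{lem:split} provides $e$, and $e\neq0$ because $\CJ\ne0$.

If $c_1(M)\le0$ on all $J$-holomorphic spheres, the quantum product of classes of degrees $i$ and $j$ has components only in degrees at least $i+j$. So $H^{>0}(M)$ is a nilpotent ideal of codimension one. The only nonzero idempotent is then $1$. \qed

\begin{remark}
If $e=1$, then $1\in\im\fp$, and the lifts of $\OL L$ split-generate the Fukaya category by the criterion of \cite{Ab,AFOOO}. So for Calabi-Yau and for aspherical manifolds, generation is a consequence of the hypotheses of Theorem \ref{thm:main}.
\end{remark}

\begin{corollary}\label{cor:curves}
Let $\Sigma$ be a closed Riemann surface of positive genus with an effective action of a finite abelian group $G$, such that $[\Sigma/G]=\PP^1_{a,b,c}$. Let $W$ be the potential of the Seidel Lagrangian. Then $\ks:H^*(\Sigma;\Lambda)\to\Jac(W,\HG)$ is a ring isomorphism.
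\end{corollary}
\begin{proof}
The Seidel Lagrangian bounds the difference of its two minimal triangles, which avoid the orbifold points. So it lifts to any abelian cover. It satisfies \eqref{eq:mc} by \cite{CHL}. The degrees $g_i$ generate the three nontrivial isotropy groups, so the invariant function $W$ has no linear term. Its Jacobian ring is finite dimensional, being isomorphic to the orbifold quantum cohomology of $\PP^1_{a,b,c}$ by \cite{ACHL}. So the origin is an isolated critical point. The hypothesis on $HF$ holds by \cite[Lemma 4.7]{CL} and Remark \ref{rem:as1}. Since $\Sigma$ contains no holomorphic sphere, Theorem \ref{thm:main} applies with $e=1$.
\end{proof}

For certain cyclic covers and a polynomial model of $W$, an abstract isomorphism of these rings was computed in the appendix of \cite{Sh2}.

\subsection{Arbitrary finite groups}
Now let $G$ be any finite group, and do not assume that $\OL L$ lifts. Let $\CC$ be the category whose objects are the components of the preimage of $\OL L$, and let $\WT\CA=(\WT V,\{m_k\})$ be its total algebra. As before, $G$ acts strictly and preserves orientations, $\CA=\WT\CA^G$, and $b$ solves \eqref{eq:mc} in $\CA$. There is no dual group in general. However, \eqref{eq:ks} still defines a ring homomorphism $\ks:QH^*(M)\to H^*(\WT V[[x]],m_1^b)$.

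\begin{theorem}\label{thm:nonab}
Suppose that the origin is an isolated critical point of $W$, and that $HF$ is nonzero and generated by $X_1,\dots,X_n$. Then $\ker\ks=(1-e)QH^*(M)$ for an idempotent $e\neq0$, and the image of $\ks$ is isomorphic to $HH^*(\CC)$. In particular, $\ks$ is injective if $c_1(M)\le0$ on all $J$-holomorphic spheres.
\end{theorem}
\begin{proof}
Choose a $G$-equivariant dg model $\WT A$ of $\WT\CA$, and put $A=\WT A^G$. Tensor products are derived. By Theorem \ref{thm:iso-kernel} and Proposition \ref{prop:perfect}, applied to $\CA$ with the trivial group, the diagonal $A$-bimodule is perfect. So $Q=\WT A\otimes_A\WT A$ is a perfect $\WT A$-bimodule.

We claim that the multiplication $Q\to\WT A$ has a section in the derived category of bimodules. Granting this, $\CZ$ is surjective by Lemma \ref{lem:higman}. Also the restriction $HH^*(\WT A)\to HH^*(A,\WT A)$ is injective, since it is precomposition with $Q\to\WT A$. The map $\ks$ is the composite of $\fq$, this restriction, and the isomorphism of Proposition \ref{prop:P}. So the theorem follows from Lemma \ref{lem:split}.

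To prove the claim, let $D=\WT A\rtimes G$ and $\pi=|G|^{-1}\sum_g g\in D$. Then $\pi D\pi=A$ and $Q=D\pi\otimes_A\pi D$. Let $Q'$ be the cone of the multiplication $\mu:Q\to D$. Then $Q'\pi$ is acyclic. Poincar\'e duality on $H^*\WT A$ is $G$-invariant, so the right $D$-module $\pi D$ is quasi-isomorphic to a shift of $(D\pi)^\vee$. Hence $R\Hom_D(Q',\pi D)$ is a shift of $(Q'\pi)^\vee$, and it vanishes. As a right module, $Q$ is split-generated by $\pi D$, because the diagonal of $A$ is perfect and $H^*(D\pi)$ is finite dimensional. So $R\Hom_D(Q',Q)=0$, and then the same vanishing holds for bimodules. Thus $\mu$ is the inclusion of a direct summand of the bimodule $D$.

The projection of $D$ onto this summand acts on $H^*D$ by a central idempotent $\varepsilon=\sum_g\varepsilon_gg$, with $\varepsilon\pi=\pi$. Consider the composite
\[
\WT A\to D\to Q\xrightarrow{\mu}D\to\WT A,
\]
where the last map takes the coefficient of $1\in G$. The last two arrows compose to $|G|^{-1}$ times the multiplication. The whole composite acts on $H^*\WT A$ by the central invariant element $\varepsilon_1$. So it remains to show that $\varepsilon_1$ is invertible.

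We use the trace argument familiar from idempotents in group rings. If $\varepsilon_1$ is not invertible, some polynomial $f$ in $\varepsilon_1$ is a nonzero idempotent with $f\varepsilon_1$ nilpotent. Then $f\varepsilon$ is an idempotent, and it is nonzero because $f\varepsilon\pi=f\pi$. But the ordinary trace of left multiplication by $f\varepsilon$ on $H^*D$ is $|G|$ times the trace of $f\varepsilon_1$ on $H^*\WT A$, which is zero. This is impossible in characteristic zero.
\end{proof}

\section{Kodaira-Spencer map for a blow-up of $T^4$}\label{sec:blowup}
Let $\Gamma\subset\C^2$ be a lattice, and let $M$ be the complex blow-up of $\C^2/\Gamma$ at the origin, with exceptional curve $E$. Take a K\"ahler form $\omega$ which is standard outside a small ball and $U(2)$-invariant over that ball. We take $\epsilon=\omega(E)$ to be less than half the capacity of the ball. We choose $\Gamma$ and $\epsilon$ generically, so that
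\begin{equation}\label{eq:generic}
\omega:H_2(M;\Z)=\textstyle\bigwedge^2\Gamma\oplus\Z E\to\mathbb R\quad\text{is injective.}
\end{equation}
The group $G$ is trivial, and we identify cycles with their Poincar\'e duals.

We recall the following facts; see Auroux-Smith \cite[Section 8]{AS}. The only rational curve in $M$ is $E$. We have $E*E=T^\epsilon E-\mathrm{pt}$, and $E$ annihilates all classes of positive degree pulled back from the torus. So
\[
e_E=T^{-2\epsilon}E*E
\]
is an idempotent which spans a one-dimensional ideal.

Near $E$ the manifold is toric, with moment polytope $u_1,u_2\geq0$, $u_1+u_2\ge\epsilon$. Let $L_0$ be the fibre over $(\epsilon,\epsilon)$. By the maximum principle in the universal cover, holomorphic discs on $L_0$ stay in the toric region. By the classification of discs in \cite{CO}, $L_0$ is weakly unobstructed with potential
\[
W=T^\epsilon(t_1+t_2+t_1t_2)
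\]
in holonomy coordinates $t_1,t_2$. The only critical point is $(-1,-1)$. It is nondegenerate, with value $-T^\epsilon$. We equip $L_0$ with this local system.

\begin{theorem}\label{thm:blowup}
Let $K\subset M$ be a connected embedded Lagrangian with a local system and a weak bounding cochain $b_K$, such that $HF(K,b_K;\Lambda)\neq0$. Then its potential value is $-T^\epsilon$, and it is split-generated by $L_0$. The Kodaira-Spencer map of $L_0$ has a kernel of dimension $16$.
\end{theorem}

Let $\fq_K(\alpha)\in HF(K,b_K)$ be the length zero part of $\fq(\alpha)$. The main point is the following.

\begin{prop}\label{prop:E}
For every such $(K,b_K)$ we have $\fq_K(E)=T^\epsilon\,\be$ in $HF(K,b_K;\Lambda)$.
\end{prop}

The proof uses two features of the construction of $\fq$ over $\Lambda_0$ in \cite{FOOO,AFOOO}; see also \cite[Section 8.1]{CL}.
\begin{itemize}
\item[(a)] Modulo $T^r$, and up to filtered homotopy equivalence, the curved $\AI$-algebra of $K$ and the cochain $\fq(\eta)$ of a form $\eta$ are defined by the moduli spaces of stable discs of area less than $r$. The form $\eta$ enters through its pull-back at an interior marked point.
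\item[(b)] For closed forms $\eta,\eta'$, one has $\fq(\eta*\eta')\pm\fq(\eta)\cup\fq(\eta')=\delta h$ in the Hochschild complex of this curved algebra. The cochain $h$ is an integral over moduli spaces of stable discs with two interior marked points, at which $\eta$ and $\eta'$ are inserted.
\end{itemize}
The use of spheres meeting a divisor at infinity to produce a null-homotopy is familiar from symplectic cohomology; see \cite{GP}.

\begin{proof}
\emph{Step 1: the discs lie in a bounded region of a cover.}
By \eqref{eq:generic}, $[K]=0$. So the Euler characteristic of $K$ vanishes, and $K$ is a torus. If $v_1,v_2\in\Gamma$ are the images of a basis of $\pi_1(K)$, then $v_1\wedge v_2=0$. So they lie in $\Z v$ for some nonzero $v\in\Gamma$. Choose unitary coordinates $(z,w)$ on $\C^2$ with $v=(|v|,0)$.

The cover $\WT M$ of $M$ associated with $\Z v$ is the blow-up of $(\C/|v|\Z)\times\C$ at a discrete set. Fix a lift of $K$ to $\WT M$. For some $c>0$ it lies over
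\[
U_c=\{|\mathrm{Im}\,z|\le c,\ |w|\le c\}.
\]
Stable discs on $K$ lift uniquely to stable discs on this lift. By the maximum principle they all lie over $U_c$. Only finitely many of the blown-up balls meet $U_c$; let $E_1,\dots,E_k$ be their exceptional curves. Fix $c'>c$ such that these balls lie in the interior of $U_{c'}$ and $a:=\pi c'^2>\epsilon$.

\emph{Step 2: compactification.}
Let $r>0$ be arbitrary. Let $C=\C/(|v|\Z+4\sqrt{-1}\,c'\Z)$ with its flat form. Give $\PP^1$ an area form which is standard near $\{|w|\le c'\}$ and has total area $a+r$. Blow up $C\times\PP^1\supset U_{c'}$ in the same $k$ balls. We obtain a K\"ahler surface $Y$ containing $K$.

Consider a stable disc in $(Y,K)$ which meets $\{|w|>c\}$. Its projection to $\PP^1$ has positive degree over this region, so its area is at least $r$. The same bound holds for a nonconstant stable sphere meeting $\{|w|>c'\}$. For every stable disc the coordinate $z$ lifts to $\C$, so $|\mathrm{Im}\,z|\le c$ by the maximum principle. Hence the stable discs of area less than $r$ in $Y$ lie over $U_c$.

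Near this region $Y$ and $\WT M$ are isomorphic as K\"ahler manifolds. So the moduli spaces of discs of area less than $r$ in $Y$ and in $M$ agree, and we use the same Kuranishi data for them. Represent $E$ by a form supported over the ball, and the $E_i$ by copies of this form. By (a), the two curved algebras of $K$ agree modulo $T^r$, and $\fq(\sum E_i)$ corresponds to $\fq(E)$.

\emph{Step 3: a quantum relation in $Y$.}
Let $D=C\times\{\infty\}$, and let $F$ be a fibre of $Y\to C$. We claim that
\begin{equation}\label{eq:DD}
D*D=T^{a+r}\cdot1+T^{a+r-\epsilon}\sum_{i=1}^k(F-E_i).
\end{equation}
By deformation invariance we may compute Gromov-Witten invariants with the blown-up points in distinct fibres. All rational curves lie in fibres. For $\beta\neq0$, the invariant $\langle D,D,\gamma\rangle_\beta$ vanishes unless $\deg\gamma=2c_1(\beta)$. The effective classes with $c_1=1$ are the exceptional curves $E_i$ and $F-E_i$. They meet $D$ zero times and once respectively. If $c_1(\beta)=2$, then $\gamma$ is a multiple of the point class, and a single fibre passes through a generic point. Since $D\cup D=0$, this proves \eqref{eq:DD}.

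\emph{Step 4: division by $T^r$.}
Represent $D$ by a form $\eta$ pulled back from $\PP^1$ and supported in $\{|w|>c'\}$. Then $\eta\wedge\eta=0$. Represent $F$ by a form pulled back from $C$ and supported away from $U_{c'}$. By Step 2, the cochains $\fq(\eta)$ and $\fq(F)$ are divisible by $T^r$. So are the form $\eta*\eta$ and the cochain $h$ in (b) for $\eta'=\eta$.

De Rham cohomology with coefficients in $\Lambda_0$ is free. So $\eta*\eta$ differs from the chosen representative of the right side of \eqref{eq:DD} by the differential of a form divisible by $T^r$. We absorb its contribution into $h$. The term $\fq(\eta)\cup\fq(\eta)$ is divisible by $T^{2r}$. Dividing the identity (b) by $T^r$, we get
\[
T^a\be-T^{a-\epsilon}\,\fq\Big(\sum E_i\Big)\equiv\delta(T^{-r}h)\mod T^r .
\]
By Step 2 this is also a congruence for $K\subset M$, with $E$ in place of $\sum E_i$. Insert $b_K$ into it. We find that the class
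\[
\xi=T^a\be-T^{a-\epsilon}\fq_K(E)\in HF(K,b_K;\Lambda_0)
\]
has a representative $T^r\zeta$. The cochain $\zeta$ is closed, because the Floer complex is torsion free. So $\xi$ is divisible by $T^r$.

The class $\xi$ does not depend on $r$. The quotient of $HF(K,b_K;\Lambda_0)$ by its torsion is free of finite rank, so it has no nonzero element divisible by every $T^r$. Hence $\xi$ vanishes over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We find the potential value $\lambda$ of $(K,b_K)$ by the argument of Auroux, Kontsevich and Seidel \cite{Au}. Since $K$ is a surface, $b_K$ has degree one. So the discs of Maslov index $\mu$ contribute to $m_0^{b_K}=\lambda\be$ in degree $2-\mu$, and only $\mu=0,2$ occur. By the divisor axiom, $\fq_K(c_1)$ is the same sum weighted by $\mu/2$. Hence it equals $\lambda\be$. As $c_1=-E$, Proposition \ref{prop:E} gives $\lambda=-T^\epsilon$.

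After a Hamiltonian isotopy we may assume that $K$ is transverse to $L_0$. Consider the category with these two objects. By Corollary \ref{cor:torus} and Theorem \ref{thm:iso-kernel}, Theorem \ref{thm:main} applies to $L_0$. It gives an idempotent $e$ with $e\,QH^*(M)\cong\Jac(W)=\Lambda$. By Lemma \ref{lem:split}, $e=\fp(u)$ for a Hochschild class $u$ of $L_0$. Proposition \ref{prop:E} for $L_0$ gives $\ks(e_E)=1$, so $e*e_E\neq0$. Both idempotents span one-dimensional ideals, and therefore $e=e_E$.

Proposition \ref{prop:E} for $K$ now gives $\fq_K(\fp(u))=\be$. By \eqref{eq:qp}, the length zero part of $\CZ(u)$ at $K$ is $\pm\be$. This is the hypothesis of Abouzaid's generation criterion \cite{Ab}, in the form proved in \cite[Section 2.6]{Sa}. So $L_0$ split-generates $K$. Finally $\dim QH^*(M)=17$ and $\ks$ has rank one.
\end{proof}

\end{document}
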